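\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\G{{\mathcal G}}
\def\RR{{\mathfrak R}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Lie{\mathrm{Lie}}
\def\M{\mathrm{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Idempotents and superelliptic jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime, $K$ a field of characteristic zero containing the
$p$th roots of unity, and $f(x)\in K[x]$ a polynomial of degree $n$ prime to
$p$ with doubly transitive Galois group. We give a short proof of Zarhin's
theorem on the endomorphisms of the jacobian of $y^p=f(x)$. It is based on the
observation that the mean of the Galois conjugates of an idempotent commuting
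with $\Z[\zeta_p]$ is a rational number with controlled denominator. The proof
also shows that if $n=p+1$ or $p\nmid n-1$ then the jacobian is absolutely
simple, with no further condition on the Galois group.

2020 Math. Subj. Class: Primary 14H40; Secondary 14K05, 11G10
\end{abstract}

\maketitle

\section{Notation and statements}
\label{one}

Fix an odd prime $p$ and a field $K$ of characteristic zero containing a
primitive $p$th root of unity $\zeta$. Let $K_a$ be an algebraic closure of $K$
and $\Gal(K)=\Gal(K_a/K)$. For an abelian variety $X$ over $K$, the ring of
$K_a$-endomorphisms is denoted by $\End(X)$, and $\End^0(X)=\End(X)\otimes\Q$.

Take a separable polynomial $f(x)\in K[x]$ whose degree $n\ge 4$ is {\sl not}
divisible by $p$. We regard its Galois group $\Gal(f)$ as a group of
permutations of the set $\RR_f$ of its roots. Denote by $C_{f,p}$ the smooth
projective curve with equation $y^p=f(x)$ and by $J(C_{f,p})$ its jacobian,
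which has dimension $g=(n-1)(p-1)/2$. The automorphism
$\delta:(x,y)\mapsto(x,\zeta y)$ acts on divisor classes. Any two fibers of $x$
are linearly equivalent, so $1+\delta+\dots+\delta^{p-1}=0$ on $J(C_{f,p})$.
Hence the subring $\Z[\delta]$ of $\End(J(C_{f,p}))$ is a copy of the $p$th
cyclotomic ring $\Z[\zeta_p]$.

Zarhin has shown that for many Galois groups there are no other endomorphisms;
see \cite{Camb,Central} for symmetric and alternating groups and \cite{Survey}
for a survey. Our purpose is to give a simple proof of his theorem on doubly
transitive groups \cite[Theorem 1.1]{Z}.

\begin{thm}[Zarhin]
\label{main}
Let $\G$ be a doubly transitive subgroup of $\Gal(f)$. When $p\mid n-1$ and
$n\ne p+1$, assume that no proper subgroup of $\G$ has index dividing
$(n-1)/p$. Then:
\begin{itemize}
\item[(i)] The $\Q$-algebra $\End^0(J(C_{f,p}))$ is simple. Equivalently,
$J(C_{f,p})$ is $K_a$-isogenous to a power of an absolutely simple abelian
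variety.
\item[(ii)] If, moreover, no proper normal subgroup of $\G$ has index dividing
$n-1$, and either $n=p+1$ or $p\nmid n-1$, then
$$\End^0(J(C_{f,p}))=\Q[\delta]\cong\Q(\zeta_p),\quad
\End(J(C_{f,p}))=\Z[\delta]\cong\Z[\zeta_p].$$
\end{itemize}
\end{thm}

The proof in \cite{Z}, which is expounded again in \cite{Survey}, analyzes the
centralizer of $\Q[\delta]$, using the theory of centralizers in central simple
algebras and minimal covers of Galois groups. To get from this centralizer to
the whole endomorphism algebra it invokes \cite[Theorem 3.6]{Camb}, proved
there by means of Mumford--Tate groups. We need none of these tools. Instead we
average an idempotent over its Galois conjugates and take a trace (Lemma
\ref{mean}). This lets us work in the whole endomorphism algebra from the
start, and leads directly to the following statement, from which (ii) follows
by Galois theory.

\begin{thm}
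\label{field}
Let $\Gal(f)$ be doubly transitive, and let either $n=p+1$ or $p\nmid n-1$.
Then $\End^0(J(C_{f,p}))$ is a field, Galois over $\Q[\delta]$ of degree
dividing $n-1$. In particular, $J(C_{f,p})$ is absolutely simple.
\end{thm}

Section \ref{abvar} contains the averaging argument, for an arbitrary abelian
variety with multiplication by $\Z[\zeta_p]$. In Section \ref{super} we verify
its hypotheses for $J(C_{f,p})$ and deduce both theorems. Only textbook facts
about curves, abelian varieties and semisimple algebras are used without proof.
Section \ref{compl} gives an example and records which ingredients come from
earlier work.

\section{Abelian varieties with cyclotomic multiplication}
\label{abvar}

Let $X$ be a nonzero abelian variety over $K$, and let $\delta$ be a
$K$-endomorphism of $X$ with $1+\delta+\dots+\delta^{p-1}=0$. Put
$$A=\End^0(X),\qquad E=\Q[\delta]\cong\Q(\zeta_p).$$
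Recall that the additive group $\End(X)$ is free of finite rank, that $A$ is
semisimple, and that if $A$ is a field then $[A:\Q]$ divides $2\dim(X)$
\cite[\S 19]{Mumford}. The group $\Gal(K)$ acts on the ring $A$ through a
finite quotient, with open stabilizers.

In characteristic zero, $A$ acts faithfully on the tangent space
$\Lie(X)\otimes_K K_a$. For $i\in\F_p^*$ let $L_i$ be the
$\zeta^{-i}$-eigenspace of $\delta$ in this space, so that
$$\Lie(X)\otimes_K K_a=\bigoplus_{i\in\F_p^*}L_i .$$
The field $E$ acts on $L_i$ by scalars, through the embedding
$\tau_i:E\hookrightarrow K$ with $\tau_i(\delta)=\zeta^{-i}$. Put
$$n_i=\dim_{K_a}(L_i),\qquad d=\gcd(n_1,\dots,n_{p-1}).$$
For the rest of this section we assume that
$$\text{every $\Gal(K)$-invariant element of $A$ commuting with $\delta$ lies
in $E$.}\eqno(*)$$

\begin{lem}
\label{mean}
Let $e\in A$ be a nonzero idempotent commuting with $\delta$, and let
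$e_1,\dots,e_s$ be its distinct Galois conjugates. Then
$c=(e_1+\dots+e_s)/s$ is a rational number and $dc\in\Z$. If $d=1$ then $e=1$.
\end{lem}

\begin{proof}
By $(*)$, $c\in E$. Since $\zeta\in K$, each $\sigma\in\Gal(K)$ acts on $L_i$
as a semilinear bijection, and the conjugate ${}^{\sigma}e$ acts there as
$\sigma e\sigma^{-1}$. So all the $e_j$ have the same rank $r_i$ on $L_i$. The
trace of an idempotent is its rank; therefore the trace of $c$ on $L_i$ is
$$\tau_i(c)\,n_i=r_i .$$
Choosing $i$ with $r_i>0$, we see that $c$ is rational and $0<c\le 1$. Now
$cn_i=r_i\in\Z$ for {\sl all} $i$, whence $dc\in\Z$. If $d=1$ then $c=1$, so
$r_i=n_i$ for all $i$ and $e=1$.
\end{proof}

\begin{thm}
\label{mainAV}
\begin{itemize}
\item[(i)] The stabilizer in $\Gal(K)$ of a minimal central idempotent of $A$
has index dividing $d$.
\item[(ii)] Suppose that $d=1$, and that $h=1$ is the only element of $\F_p^*$
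with $n_{hi}=n_i$ for all $i$. Then $A$ is a field. It is Galois over $E$, the
group $\Gal(A/E)$ is the image of $\Gal(K)$, and $[A:E]$ divides
$2\dim(X)/(p-1)$.
\end{itemize}
\end{thm}

\begin{proof}
(i) The $s$ conjugates of a minimal central idempotent are mutually orthogonal.
Their sum is a nonzero idempotent of the field $E$, so it equals $1$. Thus
$c=1/s$ in Lemma \ref{mean}, and $s$ divides $d$.

(ii) {\bf Step 1.} {\sl A nonzero $u\in A$ with $\delta u\in uA$ is
invertible.} The right ideal $I=uA$ is stable under left multiplication by the
powers of $\delta$. As $A$ is semisimple, $I=e_0A$ for an idempotent $e_0$.
Each $\delta^je_0\delta^{-j}$ lies in $I$ and is a left identity for $I$, so
the same holds for
$$e=\frac1p\sum_{j=0}^{p-1}\delta^je_0\delta^{-j}.$$
Thus $e$ is a nonzero idempotent, and it commutes with $\delta$. By Lemma
\ref{mean}, $1=e\in uA$.

{\bf Step 2.} {\sl $\delta$ is central in $A$.} View $A$ as a right vector
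space over $E$. The operator $u\mapsto\delta u$ is $E$-linear and is killed by
the polynomial $1+t+\dots+t^{p-1}$, which has the distinct roots $\delta^h$
($h\in\F_p^*$) in $E$. Hence $A$ is spanned by eigenvectors, that is, by
nonzero elements $u$ with $\delta u=u\delta^h$ for some $h$. Such a $u$ is
invertible by Step 1 and sends each $L_i$ into $L_{hi}$. It follows that
$n_{hi}=n_i$ for all $i$, and so $h=1$.

{\bf Step 3.} {\sl $A$ is a field.} By Steps 1 and 2, $A$ is a division
algebra. Let $m^2$ be its dimension over its center. Then $A\otimes_{\Q}K_a$ is
a product of copies of the matrix algebra $\M_m(K_a)$. By Step 2 each $L_i$ is
a module over this product, so $m$ divides each $n_i$. Hence $m=1$.

By $(*)$ the fixed field of $\Gal(K)$ in $A$ is $E$. The remaining assertions
follow from Galois theory and the fact that $[A:\Q]=(p-1)[A:E]$ divides
$2\dim(X)$.
\end{proof}

\section{Superelliptic jacobians}
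\label{super}

Now take $X=J(C_{f,p})$, with $A$, $E$, $n_i$ and $d$ as in Section
\ref{abvar}. The degree $p$ map $x$ is totally ramified at the points
$P_{\alpha}=(\alpha,0)$, $\alpha\in\RR_f$, and at the single point $\infty$,
where $x$ and $y$ have poles of orders $p$ and $n$. The differentials
$$x^{j-1}dx/y^i\qquad(1\le i\le p-1,\ \ 1\le j\le [ni/p])$$
are regular: $dx/y^i$ has order $p-1-i\ge0$ at $P_{\alpha}$, and
$x^{j-1}dx/y^i$ has order $ni-pj-1\ge 0$ at $\infty$. They are linearly
independent, and there are $g$ of them because $[ni/p]+[n(p-i)/p]=n-1$. So they
form a basis of the cotangent space of $X$. Since $\delta$ multiplies
$x^{j-1}dx/y^i$ by $\zeta^{-i}$, we get
$$n_i=[ni/p]\qquad(1\le i\le p-1).$$

\begin{lem}
\label{mult}
\begin{itemize}
\item[(i)] $d=(n-1)/p$ if $p\mid n-1$, and $d=1$ otherwise.
\item[(ii)] If $h\in\F_p^*$ and $n_{hi}=n_i$ for all $i\in\F_p^*$ then $h=1$.
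\end{itemize}
\end{lem}

\begin{proof}
(i) Write $n=kp+r$ with $0<r<p$, so that $n_i=ki+[ri/p]$. If $r=1$ then
$n_i=ki$ and $d=k$. If $r>1$ then $[ri/p]$ rises from $0$ to $r-1$ in steps of
at most $1$. So $n_i=in_1+1$ for some $i$, and $d=1$.

(ii) The sequence $n_1,\dots,n_{p-1}$ is nondecreasing and
$n_1<(n-1)/2<n_{p-1}$. Hence $\{i\mid n_i=n_1\}=\{1,\dots,m\}$ with
$1\le m\le p-2$. Multiplication by $h$ permutes these residues, so it fixes
their sum $m(m+1)/2$, which is nonzero in $\F_p$.
\end{proof}

\begin{lem}
\label{overK}
If $\Gal(f)$ is doubly transitive then $(*)$ holds.
\end{lem}

\begin{proof}
In $\Z[\delta]$ the element $(1-\delta)^{p-1}$ is $p$ times a unit. So
$1-\delta$ is an isogeny of degree $p^{2g/(p-1)}=p^{n-1}$, and its kernel $V$
is an $\F_p$-vector space of dimension $n-1$. It contains the classes
$t_{\alpha}$ of the divisors $P_{\alpha}-\infty$, and the divisor of $y$ gives
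$\sum_{\alpha}t_{\alpha}=0$.

Fix a root $\alpha$. Then $\{t_{\beta}\mid\beta\ne\alpha\}$ is a basis of $V$.
Indeed, suppose that $\sum_{\beta\ne\alpha}c_{\beta}(P_{\beta}-\infty)$ is the
divisor of a function $\phi$. This divisor is $\delta$-invariant, so $\phi$ is
an eigenfunction of $\delta$, that is, $\phi\in y^jK_a(x)$ for some $j$. The
orders of $\phi$ at all $n$ points $P_{\beta}$ are then congruent to $j$ modulo
$p$. The order at $P_{\alpha}$ is $0$, so $p$ divides every $c_{\beta}$.

The stabilizer of $\alpha$ in $\Gal(K)$ permutes this basis transitively. Its
invariants in $V$ are therefore the multiples of
$\sum_{\beta\ne\alpha}t_{\beta}=-t_{\alpha}$.

Let $R$ be the ring of $\Gal(K)$-invariant endomorphisms of $X$ commuting with
$\delta$, and let $u\in R$. By the above, $ut_{\alpha}=at_{\alpha}$ for some
$a\in\Z$. Applying $\Gal(K)$, we get $ut_{\beta}=at_{\beta}$ for every $\beta$.
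So $u-a$ kills $V$, and $(u-a)(1-\delta)^{-1}$ lies in $\End(X)$, hence in $R$.
This proves that $R=\Z+R(1-\delta)$. Iterating $p-1$ times, we obtain
$R=\Z[\delta]+pR$. The finitely generated abelian group $R/\Z[\delta]$ is thus
$p$-divisible, hence finite, and $R\otimes\Q=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
By Lemmas \ref{mult} and \ref{overK}, Theorem \ref{mainAV}(ii) applies, and
$2\dim(X)/(p-1)=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $K$ by the fixed field of $\G$, so that $\Gal(f)=\G$; this does not
change $A$. Let $U$ be an open subgroup of $\Gal(K)$. The index of its image in
$\G$ divides $(\Gal(K):U)$. If that image is all of $\G$ then Lemma
\ref{overK}, applied over the fixed field of $U$, shows that every central
$U$-invariant element of $A$ lies in $E$.

(i) Let $U$ be the stabilizer of a minimal central idempotent $e$ of $A$. Its
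index divides $d$, by Theorem \ref{mainAV}(i). By Lemma \ref{mult}(i) and our
assumption, no proper subgroup of $\G$ has index dividing $d$. So $U$ maps onto
$\G$ and $e\in E$. Hence $e=1$, and $A$ is simple.

(ii) Now $d=1$. By Theorem \ref{mainAV}(ii), $A$ is a field, and the kernel $U$
of the action of $\Gal(K)$ on $A$ has index dividing $n-1$. The image of $U$ in
$\G$ is normal, so by assumption it is all of $\G$. Hence $A=E$. Finally, the
order $\End(X)$ of $E$ contains the maximal order $\Z[\delta]$, so the two are
equal.
\end{proof}

\section{Complements}
\label{compl}

\begin{ex}
Let $n\ge5$ be a prime with $p\nmid n(n-1)$, and take $K=\Q(\zeta_p)$ and
$f(x)=x^n-2$. Then $\Gal(f)$ is the affine group of the line over $\F_n$, which
is doubly transitive. The automorphism $(x,y)\mapsto(\zeta_nx,y)$ multiplies
$dx/y^{p-1}$ by $\zeta_n$, so it has order $n$ in $\End^0(J(C_{f,p}))$. Theorem
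\ref{field} now gives $\End^0(J(C_{f,p}))\cong\Q(\zeta_{pn})$. These classical
curves show that the degree $n-1$ does occur in Theorem \ref{field}, and that
the condition on normal subgroups cannot be dropped from Theorem
\ref{main}(ii).
\end{ex}

\begin{rem}
The following ingredients are known, and were reproved to keep the paper
self-contained. The formula $n_i=[ni/p]$ is \cite[Remark 3.7]{Camb} (see also
\cite{Koo}), and Lemma \ref{mult}(i) is \cite[Remark 4.1]{Z}. Lemma
\ref{mult}(ii) is established by a case analysis in the proof of
\cite[Theorem 3.6]{Camb}; summing the residues is the classical way to see that
the CM type $\{1,\dots,(p-1)/2\}$ is primitive (cf.\
\cite[Sect.\ 8]{Shimura}). Lemma \ref{overK} combines the description of $V$
in \cite{Poonen,Schaefer} with \cite[Lemma 3.8 and Sect.\ 4]{Z}; its idea is
attributed in \cite{Survey} to Mori and Ribet.
\end{rem}

\begin{rem}
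The idea of using $\gcd(n_i)$ is Zarhin's. Theorem \ref{mainAV}(i) and the
dimension count in Step 3 correspond to \cite[Theorem 3.5 and Lemma 3.7]{Z},
and the use of a normal subgroup of index dividing $n-1$ comes from the proof
of \cite[Theorem 3.12]{Z}. The construction of $e$ in Step 1 is that of
Maschke's theorem. What is added here is Lemma \ref{mean}, which applies to
idempotents whose conjugates need not commute with one another, and its use in
Steps 1 and 2 to show that $A$ is a division algebra in which $\delta$ is
central.
\end{rem}

\end{document}
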